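\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\rH}{\mathrm H}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ch}{\operatorname{ch}}

\title[The stable cohomology of the Turaev cobracket]{The stable cohomology of the Turaev cobracket and primitive elements of quantized necklace algebras}
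\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The graded quotient of the Goldman--Turaev Lie bialgebra of a surface with one boundary component is the necklace Lie bialgebra. We compute the cohomology of the underlying Lie coalgebra when the genus is large compared with the weight. It vanishes above degree two, and the bracket maps the second cohomology onto the first, with a kernel counted by partitions into odd parts. This determines the image of the Turaev cobracket up to these explicit exceptions, and gives a closed formula for the symplectic character of its kernel. As an application, we prove in the same range that every element of the kernel lifts to a primitive element of Schedler's quantized necklace algebra, which Karuo and Tsuji identified with the graded quotient of the HOMFLYPT skein algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
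\tableofcontents

\section{Introduction}

\subsection{Background}
\paragraph{\textbf{The classical setting}}
Non-trivial free homotopy classes of loops on an oriented surface span a Lie bialgebra, whose bracket is due to Goldman \cite{Gol86} and whose cobracket is due to Turaev \cite{Tur91}. The cobracket vanishes on powers of simple loops. Turaev asked whether it vanishes on any other loop, and Chas showed that it does \cite{Cha04}.

The kernel of the cobracket later became important for mapping class groups. Let $\Sigma=\Sigma_{g,1}$ be a compact oriented surface of genus $g$ with one boundary component. The graded quotient of its Goldman--Turaev Lie bialgebra is the necklace Lie bialgebra $\fg$ of \cite{Sch05}, taken modulo the empty necklace. Kawazumi--Kuno proved that the image of the Johnson homomorphisms lies in the kernel $\fk$ of the cobracket of $\fg$ \cite{KK15}. Stably, so does the kernel of the Enomoto--Satoh trace \cite{EKS20}. Alekseev--Kawazumi--Kuno--Naef related the cobracket to the Kashiwara--Vergne problem in higher genus \cite{AKKN18}. They also proved that the completed Goldman--Turaev Lie bialgebra is isomorphic to the completion of $\fg$; see also \cite{Hai21}. Hence $\fk$ is the graded quotient of the kernel of the completed topological cobracket. We refer to \cite{Hai20} for a survey. To our knowledge, the size of $\fk$ has not been determined, even for large $g$.

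\medskip
\paragraph{\textbf{The quantum setting}}
Turaev quantized the Goldman--Turaev Lie bialgebra by the HOMFLYPT skein algebra \cite{Tur91}, and Schedler quantized $\fg$ by a Hopf algebra $\cN$ \cite{Sch05,GS06}. Karuo--Tsuji proved that $\cN$ is the graded quotient of the HOMFLYPT skein algebra, compatibly with Turaev's coproduct \cite{KT26}. They propose $\cN$ as the target of quantized Johnson homomorphisms. They also ask what formality requires in the skein setting, compared with first-order conditions such as the Kashiwara--Vergne equations or the emergent equations of \cite{Kun25}.

Both topics lead to the same question. An element of $\fk$ is an infinitesimal symmetry of the Lie bialgebra $\fg$, and a primitive element of $\cN$ is an infinitesimal symmetry of the Hopf algebra $\cN$. Does every element of $\fk$ lift to a primitive element, or does the coproduct impose new conditions at higher orders in the quantum parameters?

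\subsection{Main results}
Let $\fg_d\subset\fg$ be spanned by the necklaces of length $d$, and set $\fk_d=\fk\cap\fg_d$. The cobracket extends to a differential $\delta$ on $\bigwedge\fg$, and the bracket extends to an operator $\beta\colon\bigwedge^k\fg\to\bigwedge^{k-1}\fg$. A product of $k$ necklaces of total length $d$ has \textbf{weight} $d+2k$. Let $\rH^k_w$ be the weight $w$ part of the cohomology of $\delta$, so that $\rH^1_{d+2}=\fk_d$.

Let $[\lambda]$ be the irreducible representation of $\Sp_{2g}$ attached to a partition $\lambda$ with $\ell(\lambda)\le g$ parts. We call $(\lambda,w)$ \textbf{stable} if
\begin{equation}\label{eq:stable}
g\ \ge\ \ell(\lambda)+\tfrac12\,(w-2-|\lambda|).
\end{equation}
If $g\ge w-2$, this holds for every $[\lambda]$ that occurs in weight $w$. For fixed $g$, it also holds for some components of arbitrarily large weight.

\medskip
\paragraph{\textbf{The cohomology of the Turaev cobracket}}
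Let $o(n)$ be the number of partitions of $n$ into odd parts.

\begin{introthm}[Theorem~\ref{thm:cohomology}]\label{intro:cohomology}
Let $(\lambda,w)$ be stable. The following hold on the $[\lambda]$-isotypic components.
\begin{enumerate}
\item $\rH^k_w=0$ for all $k\ge3$.
\item The bracket induces a surjection $\beta\colon\rH^2_w\to\rH^1_{w-4}$. It is bijective unless $\lambda=\emptyset$ and $w=2n+4$ with $n\ge1$. In that case its kernel has dimension $o(n)$.
\end{enumerate}
\end{introthm}

In particular, in this range an element $\theta\in\bigwedge^2\fg$ with no invariant part is a cobracket if and only if $\delta\theta=0$ and $\beta\theta=0$.

\medskip
\paragraph{\textbf{The kernel of the Turaev cobracket}}
Let $\psi_n$ be the virtual character $A\mapsto\operatorname{tr}(A^n)$ of $\Sp_{2g}$, and let $\varphi$ be Euler's function. Set
\begin{align*}
\chi(t)&=\prod_{n\ge1}(1-\psi_nt^n)^{c_n(t)},\qquad c_n(t)=\frac1n\sum_{m\mid n}\varphi(n/m)\,t^{2m},\\
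\epsilon(t)&=\sum_{n\ge1}o(n)\,t^{2n+4}.
\end{align*}

\begin{introthm}[Theorem~\ref{thm:character}]\label{intro:character}
For $g\ge d$, the character of $\fk_d$ is the coefficient of $t^{d+2}$ in
\begin{equation}\label{eq:series}
\frac{1-\chi(t)+\epsilon(t)}{1-t^4}.
\end{equation}
\end{introthm}

\medskip
\paragraph{\textbf{Primitive elements}}
Theorem~\ref{intro:cohomology} identifies the group in which the obstructions to lifting lie, and we show that they all vanish.

\begin{introthm}[Theorem~\ref{thm:primitive}]\label{intro:primitive}
Let $g\ge d$. An element $f\in\fg_d$ is the classical limit of a primitive element of $\cN$ if and only if $\delta f=0$.
\end{introthm}

\begin{introcor}[Corollary~\ref{cor:automorphism}]\label{intro:automorphism}
Let $g\ge1$, $d\ge3$ and $f\in\fk_d$. After handles are added so that the genus is at least $d$, the Lie bialgebra automorphism $\exp(\ad f)$ is the classical limit of a Hopf algebra automorphism of the completion of $\cN$.
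\end{introcor}

Thus, stably, the existence of a primitive lift puts no restriction on the values of Johnson homomorphisms beyond the one found by Kawazumi--Kuno.

\medskip
\paragraph{\textbf{The method}}
We first replace $\bigwedge\fg$ by a complex of ribbon graphs with legs. This step is Kontsevich's \cite{Kon93}; see \cite{CKV13} for graphs with legs, \cite{GS06} for quivers, and \cite{NW26} for graph complexes related to Johnson homomorphisms. Kontsevich computed the stable homology of $\beta$ in terms of moduli spaces of curves. The two operators $\delta$ and $\beta$ appear together in noncommutative Batalin--Vilkovisky theory \cite{Bar07,Ham10}. We study $\delta$ alone.

The proof is an induction on the number of edges, carried out for all sets of legs at once. We resolve the complex by adding marked points, as one does in proofs of homological stability. The new step is a vanishing theorem for the terms of this resolution, which rests on two operators satisfying the Heisenberg relation. For Theorem~\ref{intro:primitive}, we use Schedler's observation that the identity $\beta\delta=0$ on $\fg$ is the infinitesimal form of the involutivity of the antipode.

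\subsection{Further directions}
Our results concern the stable range only. Some restriction is necessary, since Theorem~\ref{intro:cohomology}(1) fails in large weight for $g=1$ (Remark~\ref{rmk:examples}). We do not know whether it holds in all weights for a fixed $g\ge2$. We also do not decide whether every solution of the genus zero Kashiwara--Vergne problem lifts to the HOMFLYPT skein bialgebra.

\subsection{Organization of the paper}
Section~\ref{sec:diagrams} introduces necklace diagrams and compares them with $\bigwedge\fg$. Section~\ref{sec:cohomology} computes their cohomology. Theorems~\ref{intro:cohomology} and~\ref{intro:character} are deduced in Section~\ref{sec:kernel}, and Theorem~\ref{intro:primitive} in Section~\ref{sec:primitive}.

\section{Necklace Lie bialgebras and necklace diagrams}\label{sec:diagrams}
\paragraph{\textbf{Notation}}
We work over $\bQ$. Let $H=H_1(\Sigma_{g,1};\bQ)$, let $\mu$ be its intersection form, and fix a symplectic basis $x_1,y_1,\dots,x_g,y_g$ with $\mu(x_i,y_i)=1$. The cyclic word represented by a word $u$ is denoted by $|u|$ and called a \textbf{necklace}. The empty necklace is always understood to be zero.

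\subsection{The necklace Lie bialgebra}
Let $\fg_d$ be the quotient of $H^{\otimes d}$ by cyclic rotation, and set $\fg=\bigoplus_{d\ge1}\fg_d$. With indices read cyclically, define
\begin{align*}
\bigl[\,|a_1\cdots a_d|,\,|b_1\cdots b_{d'}|\,\bigr]&=\sum_{i,j}\mu(a_i,b_j)\,|a_{i+1}\cdots a_{i-1}b_{j+1}\cdots b_{j-1}|,\\
\delta|a_1\cdots a_d|&=\sum_{i<j}\mu(a_i,a_j)\,|a_{i+1}\cdots a_{j-1}|\wedge|a_{j+1}\cdots a_{i-1}|.
\end{align*}
Extend these to $\bigwedge\fg$ by
\begin{align*}
\delta(u_1\wedge\dots\wedge u_k)&=\sum_i(-1)^{i-1}\delta u_i\wedge u_1\wedge\cdots\widehat{u_i}\cdots\wedge u_k,\\
\beta(u_1\wedge\dots\wedge u_k)&=\sum_{i<j}(-1)^{i+j-1}[u_i,u_j]\wedge u_1\wedge\cdots\widehat{u_i}\cdots\widehat{u_j}\cdots\wedge u_k.
\end{align*}
By \cite[Section~2]{Sch05}, $\fg$ is a Lie bialgebra in which the bracket of every cobracket is zero. Equivalently,
\begin{equation}\label{eq:BV}
\delta^2=0,\qquad\beta^2=0,\qquad\delta\beta+\beta\delta=0.
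\end{equation}
The operator $\delta$ preserves the weight, and $\beta$ lowers it by $4$.

\subsection{Necklace diagrams}
\begin{definition}
Let $S$ be a finite set, whose elements are called \textbf{legs}. A \textbf{diagram} of degree $k$ on $S$ is an expression $|u_1|\wedge\dots\wedge|u_k|$ with non-empty necklaces, in which each leg occurs exactly once and the other letters form pairs $e,\bar e$, each letter occurring once. Such a pair is called an \textbf{edge}. Let $C^k_n(S)$ be spanned by the diagrams of degree $k$ with $n$ edges, subject to the following rules.
\begin{enumerate}
\item Renaming edges does not change a diagram.
\item Exchanging two necklaces multiplies it by $-1$.
\item Exchanging $e$ and $\bar e$ for one edge multiplies it by $-1$.
\end{enumerate}
Set $C(S)=\bigoplus_{k,n}C^k_n(S)$.
\end{definition}

An edge is a \textbf{loop} if both of its letters lie on the same necklace. For a loop $e$, and for an edge $e$ that is not a loop, respectively, set
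\begin{align*}
\delta_e\bigl(|e\,u\,\bar e\,v|\wedge X\bigr)&=|u|\wedge|v|\wedge X,\\
\beta_e\bigl(|e\,u|\wedge|\bar e\,v|\wedge X\bigr)&=|uv|\wedge X.
\end{align*}
Both formulas respect rules (1)--(3). Let $\delta$ be the sum of $\delta_e$ over all loops, and let $\beta$ be the sum of $\beta_e$ over all other edges. Each of these operators removes one edge. Cocycles, coboundaries and cohomology refer to $\delta$ unless otherwise stated.

\subsection{Comparison in the stable range}
Let $H^{\langle s\rangle}\subset H^{\otimes s}$ be the common kernel of all contractions by $\mu$. We use two classical facts \cite[Section~17.3]{FH91}. First, $H^{\otimes s}$ is the direct sum of $H^{\langle s\rangle}$ and the span of all insertions of $\sum_i(x_i\otimes y_i-y_i\otimes x_i)$ into $H^{\otimes(s-2)}$. We write $\pr$ for the projection onto $H^{\langle s\rangle}$. Second,
\begin{equation}\label{eq:Weyl}
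H^{\langle s\rangle}\cong\bigoplus_{|\lambda|=s,\ \ell(\lambda)\le g}[\lambda]\otimes V_\lambda,
\end{equation}
where $V_\lambda$ is the irreducible $\fS_s$-module attached to $\lambda$.

Consider a product $X$ of necklaces whose letters, read from left to right, are $a_1,\dots,a_d\in H$. Let $\pi$ be a set of disjoint pairs $i<j$ in $\{1,\dots,d\}$, and let $m_1<\dots<m_s$ be the unpaired positions. Form a diagram $X_\pi$ by putting the letters $e$ and $\bar e$ of an edge at $i$ and $j$ for each pair, and the legs $1,\dots,s$ at $m_1,\dots,m_s$. Set
\[
\Theta(X)=\sum_\pi\Bigl(\prod_{(i,j)\in\pi}\mu(a_i,a_j)\Bigr)X_\pi\otimes\pr(a_{m_1}\otimes\dots\otimes a_{m_s}).
\]
This defines an $\Sp_{2g}$-equivariant map
\[
\Theta\colon\textstyle\bigwedge\fg\longrightarrow\displaystyle\bigoplus_{s\ge0}C(\{1,\dots,s\})\otimes_{\fS_s}H^{\langle s\rangle}.
\]

\begin{prop}[cf.\ \cite{Kon93,CKV13}]\label{prop:comparison}
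The map $\Theta$ is injective and commutes with $\delta$ and $\beta$. If $g\ge\ell(\lambda)+n$, its image contains the $[\lambda]$-isotypic component of the part with $n$ edges.
\end{prop}

\begin{proof}
Choosing a pair to be removed and then a matching of the other letters is the same as choosing a matching and then one of its pairs. Hence $\Theta$ commutes with $\delta$ and $\beta$.

Let $c_\pi$ denote contraction along $\pi$. For fixed lengths of the necklaces, $\Theta$ is obtained from
\[
\widetilde\Theta=(\pr\circ c_\pi)_\pi\colon H^{\otimes d}\longrightarrow\bigoplus_\pi H^{\langle d-2|\pi|\rangle}
\]
by taking coinvariants under a finite group, which rotates the necklaces and permutes those of equal length with signs. It therefore suffices to treat $\widetilde\Theta$. If $v\ne0$, choose $\pi$ maximal with $c_\pi v\ne0$. All contractions of $c_\pi v$ vanish, so $\pr c_\pi v=c_\pi v\neq0$. Thus $\widetilde\Theta$ is injective.

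Up to signs, the transpose of $\widetilde\Theta$ sends $(v_\pi)_\pi$ to $\sum_\pi\iota_\pi v_\pi$, where $\iota_\pi$ inserts $\sum_i(x_i\otimes y_i-y_i\otimes x_i)$ at each pair of $\pi$. Let $d=|\lambda|+2n$ and $\ell=\ell(\lambda)$. We must show that the transpose is injective on highest weight vectors of weight $\lambda$. For such a vector, \eqref{eq:Weyl} gives $v_\pi=0$ unless $|\pi|=n$, and the weight forces $v_\pi$ to involve only $x_1,\dots,x_\ell$. Fix $\pi$ with $n$ pairs. Consider the terms of $\sum_{\pi'}\iota_{\pi'}v_{\pi'}$ that have $x_{\ell+r}\otimes y_{\ell+r}$ at the $r$th pair of $\pi$ for every $r\le n$. These letters exist since $g\ge\ell+n$. Only $\pi'=\pi$ contributes such terms, and they recover $v_\pi$.
\end{proof}

Taking $g$ large, we see from \eqref{eq:Weyl} and Proposition~\ref{prop:comparison} that \eqref{eq:BV} also holds on every $C(S)$.

\section{The cohomology of necklace diagrams}\label{sec:cohomology}
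This section proves the following two theorems.

\begin{theorem}\label{thm:legs}
Let $S\ne\emptyset$. Then $\rH^k(C(S))=0$ for $k\ge3$, and $\beta\colon\rH^2(C(S))\to\rH^1(C(S))$ is bijective.
\end{theorem}

\begin{theorem}\label{thm:nolegs}
The following hold.
\begin{enumerate}
\item $\rH^k(C(\emptyset))=0$ for $k\ge3$.
\item The map $\beta\colon\rH^2(C(\emptyset))\to\rH^1(C(\emptyset))$ is surjective. For $n\ge1$, its kernel on classes with $n$ edges has dimension $o(n)$.
\item Every cocycle in $C^1(\emptyset)$ is obtained from a cocycle in $C^1(\{q\})$ by erasing the leg $q$.
\end{enumerate}
\end{theorem}

\subsection{Two insertion operators}
For a leg $p$ and a word $u$, let $X[p\mapsto u]$ be obtained from a diagram $X$ by substituting $u$ for $p$. For distinct legs $p,q$ and new edges $e,e'$, set
\[
\xi_pX=|e|\wedge X[p\mapsto p\,\bar e],\qquad
\eta_{p,q}X=X[p\mapsto p\,\bar e,\ \ q\mapsto q\,e'e\,\bar e'].
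\]

\begin{lemma}\label{lem:insertion}
\begin{enumerate}
\item We have $\delta\xi_p+\xi_p\delta=0$ and $\beta\xi_p+\xi_p\beta=\id$.
\item If $p$ and $q$ lie on different necklaces of $X$, then $(\delta\eta_{p,q}-\eta_{p,q}\delta)X=\xi_pX$.
\end{enumerate}
\end{lemma}

\begin{proof}
Legs are never removed, so a substitution at a leg commutes with the removal of any old edge. The additional necklace $|e|$ in $\xi_p$ contributes a sign. It remains to consider the new edges. In (1), the edge $e$ is not a loop, and $\beta_e\xi_pX=X$. In (2), the edge $e$ is not a loop by assumption, while $e'$ is a loop and $\delta_{e'}\eta_{p,q}X=\xi_pX$.
\end{proof}

\subsection{Diagrams with separated legs}
Fix $p\in S$, and call the necklace containing $p$ the \textbf{root}. For $Q\subset S\setminus\{p\}$, let $C(S)_{p|Q}$ be spanned by the diagrams in which no leg of $Q$ lies on the root. This is a subcomplex, since $\delta$ never joins necklaces.

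We prove Theorem~\ref{thm:legs} by induction, in the following form.
\begin{enumerate}
\item[$(\mathrm A_n)$] For every $S\ne\emptyset$, a cocycle $z\in C^k(S)$ with at most $n$ edges is a coboundary if $k\ge3$, or if $k=2$ and $\beta z=0$.
\end{enumerate}

\begin{prop}\label{prop:separated}
Assume $(\mathrm A_n)$, and let $Q\ne\emptyset$. Then every cocycle in $C(S)_{p|Q}$ of degree $k\ge3$ with at most $n$ edges is a coboundary in $C(S)_{p|Q}$.
\end{prop}

\begin{proof}
Define the \textbf{level} of a diagram to be the number of loops on its root. Write $\delta=\delta_0+\delta_1+\cdots$, where $\delta_j$ lowers the level by $j$. Then $\delta_0$ is the sum over the loops off the root, and
\[
\delta_0^2=0,\qquad\delta_0\delta_1+\delta_1\delta_0=0.
\]
Let $\beta_0$ be the sum of $\beta_e$ over the edges with no letter on the root.

Read the root as a word starting at $p$. Name its edges in order of appearance, with the first letter of each edge unbarred. This gives a normal form $R$ for the root, and a decomposition
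\begin{equation}\label{eq:rootdecomp}
C(S)_{p|Q}=\bigoplus_RR\wedge C(S_R).
\end{equation}
Here $S_R$ consists of the legs not in $R$ and of the letters $\bar e$ such that $e$ lies in $R$ and $\bar e$ does not. The set $S_R$ contains $Q$, so it is non-empty. On each summand, $\delta_0$ and $\beta_0$ act as $-\delta$ and $-\beta$ on $C(S_R)$. In particular, they anticommute.

Fix $q\in Q$ and put $\eta=\eta_{q,p}$. This operator raises the level by one. Sorting Lemma~\ref{lem:insertion}(2) by level gives
\[
\delta_0\eta=\eta\delta_0,\qquad\delta_1\eta=\eta\delta_1+\xi_q.
\]
Both new edges of $\eta X$ meet the root, so $\beta_0\eta=\eta\beta_0$. Now consider the operator $\kappa=\beta_0\delta_1$ on diagrams of degree $2$. It lowers the level by one and commutes with $\delta_0$. In degree $2$ there is only one necklace off the root. Hence $\beta_0=0$ there, and $\beta_0\xi_q=\id$ by Lemma~\ref{lem:insertion}(1). It follows that
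\begin{equation}\label{eq:Heisenberg}
\kappa\eta-\eta\kappa=\id\quad\text{in degree }2.
\end{equation}
Thus $\kappa\eta^{j+1}=\eta^{j+1}\kappa+(j+1)\eta^j$. For $b$ of degree $2$ and level $r$, the finite sum
\begin{equation}\label{eq:inverse}
c=\sum_{j\ge0}\frac{(-1)^j}{(j+1)!}\,\eta^{j+1}\kappa^jb
\end{equation}
therefore satisfies $\kappa c=b$. It has level $r+1$, and $\delta_0c=0$ if $\delta_0b=0$.

Let $z$ be a cocycle as in the statement, and let $z_r$ be its component of highest level $r$. Then $\delta_0z_r=0$. We find a coboundary whose subtraction leaves only levels less than $r$. The assertion then follows by induction on $r$.

If $k\ge4$, then \eqref{eq:rootdecomp} and $(\mathrm A_n)$ give $z_r=\delta_0c'$ with $c'$ of level $r$, and we subtract $\delta c'$.

If $k=3$, define $c$ by \eqref{eq:inverse} with $b=\beta_0z_r$. Then $\delta_0c=0$, and $z_r-\delta_1c$ is annihilated by both $\delta_0$ and $\beta_0$. It has at most $n$ edges, since $\eta$ adds two edges and $\kappa$ removes two. By \eqref{eq:rootdecomp} and $(\mathrm A_n)$, we have $z_r-\delta_1c=\delta_0c'$ with $c'$ of level $r$. We subtract $\delta(c+c')$.
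\end{proof}

\subsection{A resolution by marked points}\label{subsec:resolution}
Let $Q_m=\{q_1,\dots,q_m\}$ be a set of additional legs, called \textbf{marks}. We treat two cases together:
\begin{enumerate}
\item[(a)] $p\in S$ is fixed, and $C_m=C(S\sqcup Q_m)_{p|Q_m}$;
\item[(b)] $S=\emptyset$, there is no root, and $C_m=C(Q_m)$.
\end{enumerate}
In the rest of this section, the subscript of $C_m$ counts marks. In both cases $C_0=C(S)$.

Let $d_i\colon C_m\to C_{m-1}$ erase $q_i$ and renumber the later marks; the result is zero if a necklace becomes empty. Set $\partial=\sum_i(-1)^{i-1}d_i$. Then $\partial^2=0$, and $\partial$ commutes with $\delta$. It commutes with $\xi_p$ in case (a), and with $\beta$ in case (b).

Call a letter \textbf{free} if it is not a mark and does not lie on the root. The number $N$ of free letters is preserved by $\partial$. For a free letter $a$, let $\sigma_a$ raise the index of each mark by one and insert $q_1$ immediately after $a$. Then $d_1\sigma_a=\id$ and $d_{i+1}\sigma_a=\sigma_ad_i$. Hence the sum $\sigma=\sum_a\sigma_a$ satisfies
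\begin{equation}\label{eq:homotopy}
\partial\sigma+\sigma\partial=N\cdot\id.
\end{equation}
If $N=0$ in degree $k$, then at least $k-1$ necklaces consist of marks only, so $m\ge k-1$. Therefore,
\begin{equation}\label{eq:exact}
\cdots\xrightarrow{\ \partial\ }C_1^k\xrightarrow{\ \partial\ }C_0^k\longrightarrow0\quad\text{is exact at $C^k_m$ whenever $m\le k-2$}.
\end{equation}

\begin{lemma}\label{lem:lifting}
Suppose that, for all $m\ge2$, every cocycle in $C_m$ of degree at least $3$ with fewer than $n$ edges is a coboundary in $C_m$. Let $z\in C_0^k$ be a cocycle with $k\ge2$ and at most $n$ edges. Then $z=\partial z_1$ for a cocycle $z_1\in C_1^k$.
\end{lemma}

\begin{proof}
By \eqref{eq:exact}, we can successively choose $z_m\in C_m^{k+m-1}$ with
\[
\partial z_1=z,\qquad\partial z_{m+1}=\delta z_m.
\]
Indeed, $\delta z_m\in C_m^{k+m}$ is annihilated by $\partial$, and $m\le(k+m)-2$. We may take $z_m$ to have at most $n-m+1$ edges, so $\delta z_M=0$ for some $M$.

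If $M\ge2$, then $z_M$ has degree at least $3$ and fewer than $n$ edges. Hence $z_M=\delta c$ in $C_M$. The element $z_{M-1}-\partial c$ is a cocycle with the same image under $\partial$ as $z_{M-1}$. Thus $M$ can be lowered until $M=1$.
\end{proof}

\subsection{Diagrams with legs}
\begin{proof}[\textbf{Proof of Theorem~\ref{thm:legs}}]
The statement $(\mathrm A_{-1})$ is empty. Assume $(\mathrm A_{n-1})$ and fix $p\in S$. By Proposition~\ref{prop:separated}, the hypothesis of Lemma~\ref{lem:lifting} holds in case (a).

Let $z\in C^k(S)$ be a cocycle with $k\ge2$ and at most $n$ edges. Write $z=\partial z_1$ with $z_1\in C_1$ a cocycle. In $z_1$, the legs $p$ and $q_1$ lie on different necklaces. By Lemma~\ref{lem:insertion}(2),
\begin{equation}\label{eq:xiexact}
\xi_pz=\partial\xi_pz_1=\delta c,\qquad\text{where }c=\partial\eta_{p,q_1}z_1.
\end{equation}
Lemma~\ref{lem:insertion}(1) now gives
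\[
z=\beta\xi_pz+\xi_p\beta z=-\delta\beta c+\xi_p\beta z.
\]
If $\beta z=0$, this shows that $z$ is a coboundary. If $k\ge3$, then $\beta z$ is a cocycle of degree at least $2$. Applying \eqref{eq:xiexact} to it, we see that $\xi_p\beta z$ is a coboundary, and so is $z$. This proves $(\mathrm A_n)$.

Since $C^0(S)=0$, there are no coboundaries in degree $1$. Hence $\beta$ is injective on $\rH^2$. If $b$ is a cocycle of degree $1$, then $\xi_pb$ is a cocycle and $\beta\xi_pb=b$. Thus $\beta$ is also surjective.
\end{proof}

\subsection{Diagrams without legs}
Without legs, the operator $\xi_p$ is not available. We use instead the differential $D=\delta+\beta$, which removes one edge and changes the parity of the degree. Throughout this subsection we are in case (b).

\begin{lemma}\label{lem:BV}
The part of the homology of $(C(\emptyset),D)$ with $n$ edges has dimension $o(n)$ and lies in even degree.
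\end{lemma}

\begin{proof}
Let $T_m=(C_m\otimes\operatorname{sgn})_{\fS_m}$, where $\fS_m$ permutes the marks. The operators $D$, $\partial$ and $\sigma$ descend to $T=\bigoplus_mT_m$. Equip $T$ with the differential $D+(-1)^k\partial$, where $k$ is the degree. It lowers $n+m$ by one and changes the parity of $k+m$. For fixed $n+m$, the space $T$ is finite-dimensional.

For $m\ge1$, Lemma~\ref{lem:insertion}(1) shows that $(C_m,D)$ is acyclic, and hence so is $(T_m,D)$. Filtering by $m$, we see that the inclusion of $T_0=C(\emptyset)$ in $T$ is a quasi-isomorphism. Let $T'\subset T$ be the subcomplex of diagrams without edges. On diagrams with $n\ge1$ edges, \eqref{eq:homotopy} holds with $N=2n$. Filtering by $n$, we see that $T'\subset T$ is also a quasi-isomorphism.

A diagram in $T'$ is determined up to sign by the lengths of its necklaces. Rotating a necklace of length $j$ permutes its marks by a $j$-cycle, so the diagram vanishes if some $j$ is even. Exchanging two necklaces of the same odd length $j$ gives the sign $(-1)\cdot(-1)^j=1$. Hence the part of $T'$ with $m$ marks has a basis indexed by the partitions of $m$ into odd parts. For each basis element $k+m$ is even, so the differential of $T'$ is zero. Both quasi-isomorphisms preserve $n+m$ and the parity of $k+m$, which proves the lemma.
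\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:nolegs}}]
By Theorem~\ref{thm:legs}, the hypothesis of Lemma~\ref{lem:lifting} holds for every $n$. Thus every cocycle $z\in C^k(\emptyset)$ with $k\ge2$ equals $\partial z_1$ for a cocycle $z_1\in C^k(\{q_1\})$. If $k\ge3$, then $z_1$ is a coboundary, and so is $z$. This proves (1).

Filter the part of $(C(\emptyset),D)$ with $k\ge1$ by $n+k$. This number is preserved by $\delta$ and lowered by $2$ by $\beta$. By (1), the first page of the spectral sequence is $\rH^1\oplus\rH^2$, with differential $\beta$. Any later differential lowers $k$ by at least $3$, so it vanishes. Hence the cokernel of $\beta\colon\rH^2\to\rH^1$ is the odd part of the homology of $D$, and its kernel is the even part. Now (2) follows from Lemma~\ref{lem:BV}.

By (2), a cocycle of degree $1$ has the form $\beta z$ for a cocycle $z$ of degree $2$. Then $\beta z=\partial(\beta z_1)$, and $\beta z_1$ is a cocycle. This proves (3).
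\end{proof}

\section{The kernel and the image of the Turaev cobracket}\label{sec:kernel}

\begin{theorem}\label{thm:cohomology}
Let $(\lambda,w)$ be stable. On the $[\lambda]$-isotypic components, $\rH^k_w=0$ for $k\ge3$, and $\beta\colon\rH^2_w\to\rH^1_{w-4}$ is surjective. The kernel of this map has dimension $o(n)$ if $\lambda=\emptyset$ and $w=2n+4$ with $n\ge1$, and is zero otherwise.
\end{theorem}

\begin{proof}
Put $s=|\lambda|$. In degree $k\ge1$ and weight at most $w$, a diagram with $s$ legs has at most $(w-2-s)/2$ edges. By \eqref{eq:stable} and Proposition~\ref{prop:comparison}, the map $\Theta$ identifies the $[\lambda]$-isotypic component of $\bigwedge\fg$ in these weights with the corresponding part of
\[
[\lambda]\otimes\bigl(C(\{1,\dots,s\})\otimes_{\fS_s}V_\lambda\bigr),
\]
compatibly with $\delta$ and $\beta$. The functor $-\otimes_{\fS_s}V_\lambda$ is exact, so the assertion follows from Theorems~\ref{thm:legs} and~\ref{thm:nolegs}.
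\end{proof}

\begin{theorem}\label{thm:character}
If $(\lambda,d+2)$ is stable, then $[\lambda]$ has the same multiplicity in $\fk_d$ as in the coefficient of $t^{d+2}$ in \eqref{eq:series}. If $g\ge d$, this coefficient is the character of $\fk_d$.
\end{theorem}

\begin{proof}
Averaging over rotations gives $\ch\fg_d=\frac1d\sum_{r\mid d}\varphi(r)\psi_r^{d/r}$. Hence
\[
\sum_{d\ge1}\ch\fg_d\,t^{d+2}=-t^2\sum_{r\ge1}\frac{\varphi(r)}r\log(1-\psi_rt^r).
\]
By the usual formula for exterior powers, the Euler characteristic of $\bigwedge\fg$, graded by weight, is
\[
\exp\Bigl(\sum_{m,r\ge1}\frac{t^{2m}\varphi(r)}{mr}\log(1-\psi_{mr}t^{mr})\Bigr)=\chi(t).
\]
Put $K(t)=\sum_d\ch\fk_d\,t^{d+2}$. Stability of $(\lambda,d+2)$ implies stability in all lower weights. By Theorem~\ref{thm:cohomology}, the identity
\[
\chi(t)=1-K(t)+\bigl(t^4K(t)+\epsilon(t)\bigr)
\]
therefore holds for the multiplicities of $[\lambda]$ up to $t^{d+2}$. Solving for $K(t)$ proves the first assertion. Only partitions with $|\lambda|\le d$ occur in these weights, and for $g\ge d$ all of them are stable.
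\end{proof}

\begin{remark}\label{rmk:examples}
\begin{enumerate}
\item For large $g$, we obtain $\fg_4/\fk_4\cong[1,1]$ and $\fg_5/\fk_5\cong[3]\oplus[2,1]$. The invariant parts of $\fk_4$, $\fk_6$ and $\fk_8$ have dimensions $1$, $2$ and $13$. The first exceptional class in $\rH^2$ is $\sum_i|x_i|\wedge|y_i|$.
\item Let $g=1$ and write $x=x_1$, $y=y_1$. Since $\delta|yx^m|=0$ for all $m$, the substitution $y\mapsto0$ annihilates every coboundary. Hence $|x|\wedge|x^2|\wedge\dots\wedge|x^k|$ is a non-zero class for every $k$. Thus a hypothesis on the genus is necessary.
\end{enumerate}
\end{remark}

The next lemma lets us avoid the exceptional classes in Section~\ref{sec:primitive}.

\begin{lemma}\label{lem:invariants}
Let $f\in\fk_{2n}$ be $\Sp_{2g}$-invariant, and suppose that $g\ge n+1$. Then there is an equivariant linear map $\phi\colon H\to\fk_{2n+1}$ such that
\begin{equation}\label{eq:brackets}
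2g\,f=\sum_{i=1}^g\Bigl(\bigl[\,|x_i|,\phi(y_i)\bigr]-\bigl[\,|y_i|,\phi(x_i)\bigr]\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Weyl}, the image of an invariant element under $\Theta$ has no legs. By Theorem~\ref{thm:nolegs}(3), we have $\Theta(f)=\partial c$ for a cocycle $c$ with one leg and $n$ edges. By Proposition~\ref{prop:comparison}, there is a unique $\phi(a)\in\fg_{2n+1}$ with $\Theta(\phi(a))=c\otimes a$, and $\delta\phi(a)=0$.

The bracket with $|b|$ erases one letter in all possible ways and pairs it with $b$. Hence the part of $\Theta([\,|b|,\phi(a)])$ without legs is $\mu(b,a)\,\partial c$. The right-hand side of \eqref{eq:brackets} is invariant, so its image under $\Theta$ is $2g\,\partial c=2g\,\Theta(f)$. The lemma follows since $\Theta$ is injective.
\end{proof}

\section{Primitive elements of the quantized necklace algebra}\label{sec:primitive}

\subsection{The quantized necklace algebra}
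We use the two-parameter form of Schedler's algebra given in \cite[Section~2.3]{KT26}, with the empty necklace set to zero. This is the specialization $\rho=0$ there.

An \textbf{ensemble} is a finite collection of necklaces in letters of $H$, together with a total order on all the letters. The $\bQ[h,\hbar]$-module $\cN$ is generated by ensembles, multilinearly in the letters, subject to the following relation. Exchanging two letters $a,b$ that are consecutive in the order changes an ensemble by a multiple of the one in which $a,b$ are erased and the necklaces are reconnected. The coefficient is $h\mu(a,b)$ if $a$ and $b$ lie on different necklaces, and $\hbar\mu(a,b)$ otherwise. The product places one ensemble above another.

If $X$ has $d$ letters and $k$ necklaces, then $h^i\hbar^jX$ has \textbf{finite-type degree} $d+2i+2j$ and \textbf{component degree} $k+i-j$. We need only the following properties of $\cN$.

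\begin{theorem}[{\cite{Sch05}; see also \cite{GS06} and \cite[Section~5]{KT26}}]\label{thm:Schedler}
\begin{enumerate}
\item Order the basis of $\fg$ consisting of necklaces in the $x_i,y_i$, and lift each necklace to an ensemble. The ordered monomials in these lifts form a basis of $\cN$ over $\bQ[h,\hbar]$.
\item The algebra $\cN$ is a Hopf algebra. Its counit vanishes on non-empty ensembles, and its antipode satisfies $\mathsf S^2=\id$. The structure maps are $\Sp_{2g}$-equivariant and preserve both degrees.
\item Modulo $(h,\hbar)$, the operations $h^{-1}(XY-YX)$ and $\hbar^{-1}(\Delta-\Delta^{\rm op})$ induce the bracket and the cobracket of $\fg$, each up to an overall sign.
\end{enumerate}
\end{theorem}

Schedler states his results for $h=1$. The powers of $h$ are recovered from the component degree. The signs in (3) depend on conventions and play no role below.

\begin{definition}
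A \textbf{primitive lift} of $f\in\fg_d$ is an element $F\in\cN$ of finite-type degree $d$ and component degree $1$ such that
\[
\Delta F=F\otimes1+1\otimes F,\qquad F\equiv f\mod(h,\hbar).
\]
\end{definition}

\subsection{The obstruction to a primitive lift}
Set $\cN_1=\cN/(\hbar-1)$. This is a Hopf algebra that is free over $\bQ[h]$. It is graded by the finite-type degree plus twice the component degree. This grading gives weight $d+2k$ to an ensemble and weight $4$ to $h$. We write $\overline\Delta F=\Delta F-F\otimes1-1\otimes F$, and a subscript $+$ denotes the kernel of the counit.

The quotient $\cO=\cN_1/(h)$ is a connected graded commutative Hopf algebra of finite type. By Theorem~\ref{thm:Schedler}, its Lie coalgebra of indecomposables $\cO_+/\cO_+^2$ is $\fg$. Let
\[
\varpi\colon\cO_+^{\otimes k}\longrightarrow\textstyle\bigwedge^k\fg
\]
be the projection. The graded dual of $\cO$ is the enveloping algebra of the graded dual of $\fg$ \cite{MM65}. Hence, by \cite[Chapter~XIII, Section~7]{CE56}, $\varpi$ induces an isomorphism from the cohomology of the reduced cobar complex of $\cO$ to that of $\bigwedge\fg$. We use this in two degrees.
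\begin{enumerate}
\item[(C1)] Every element of $\fk$ is the image of a primitive element of $\cO$.
\item[(C2)] If $\theta\in\cO_+^{\otimes2}$ satisfies $(\overline\Delta\otimes\id)\theta=(\id\otimes\overline\Delta)\theta$, then $\varpi\theta$ is a cocycle. If $\varpi\theta$ is a coboundary, then $\theta\in\overline\Delta(\cO_+)$.
\end{enumerate}

\begin{lemma}\label{lem:obstruction}
Let $F\in\cN_{1,+}$ satisfy $\overline\Delta F=h^j\Omega$ with $j\ge1$. Let $\theta\in\cO_+^{\otimes2}$ be the reduction of $\Omega$ modulo $h$. Then $(\overline\Delta\otimes\id)\theta=(\id\otimes\overline\Delta)\theta$ and $\beta\varpi\theta=0$.
\end{lemma}

\begin{proof}
The first identity follows from coassociativity, since there is no $h$-torsion.

Write $\Delta F=\sum F'\otimes F''$. The antipode axiom gives $\sum\mathsf S(F')F''=0$ and $\sum F'\mathsf S(F'')=0$. Applying $\mathsf S$ to the second equation and using $\mathsf S^2=\id$, we obtain $\sum F''\mathsf S(F')=0$. Subtract this from the first equation. The terms coming from $F\otimes1$ and $1\otimes F$ cancel. With $\Omega=\sum\Omega'\otimes\Omega''$, we are left with
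\[
\sum\bigl(\mathsf S(\Omega')\,\Omega''-\Omega''\,\mathsf S(\Omega')\bigr)=0.
\]
Dividing by $h$ and reducing modulo $h$ gives $\sum\{\mathsf S\theta',\theta''\}=0$, where $\{\cdot,\cdot\}$ is the Poisson bracket induced on $\cO$.

This Poisson bracket takes values in $\cO_+$, so the Leibniz rule gives $\{\cO_+^2,\cO\}\subset\cO_+^2$. It thus descends to $\cO_+/\cO_+^2=\fg$, where it is the necklace bracket up to sign. The antipode acts on $\cO_+/\cO_+^2$ as $-1$. Hence $\beta\varpi\theta=0$.
\end{proof}

\subsection{Existence of primitive lifts}

\begin{theorem}\label{thm:primitive}
Let $f$ lie in the $[\lambda]$-isotypic component of $\fg_d$, where $d=|\lambda|+2n$ and $g\ge\max\{\ell(\lambda),1\}+n$. Then $f$ has a primitive lift if and only if $\delta f=0$. In particular, this equivalence holds for every $f\in\fg_d$ when $g\ge d$.
\end{theorem}

\begin{proof}
Necessity follows from Theorem~\ref{thm:Schedler}(3). Suppose that $\delta f=0$.

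First let $\lambda\ne\emptyset$, and put $w=d+2$. Then $(\lambda,w')$ is stable for all $w'\le w$. All maps below are equivariant and homogeneous, so we make every choice homogeneous and $[\lambda]$-isotypic.

By (C1), there is an element $F\in\cN_{1,+}$ of weight $w$ whose image in $\cO_+/\cO_+^2$ is $f$ and for which $\overline\Delta F$ is divisible by $h$. Suppose that $\overline\Delta F=h^j\Omega$ with $j\ge1$, and let $\theta$ be the reduction of $\Omega$. By Lemma~\ref{lem:obstruction} and (C2), $\varpi\theta$ is a cocycle of weight $w-4j$ annihilated by $\beta$. It is a coboundary by Theorem~\ref{thm:cohomology}. By (C2), there is an element $B\in\cN_{1,+}$ with $\overline\Delta B\equiv\Omega$ modulo $h$. Then $\overline\Delta(F-h^jB)$ is divisible by $h^{j+1}$, and we replace $F$ by $F-h^jB$. Since $h$ has weight $4$, after finitely many steps $F$ is primitive.

Expand $F$ in the basis of Theorem~\ref{thm:Schedler}(1). Multiply each term $h^iX$, where $X$ has $k\ge1$ necklaces, by $\hbar^{k+i-1}$. The resulting element of $\cN$ has component degree $1$ and finite-type degree $d$, and it reduces to $f$ modulo $(h,\hbar)$. It is primitive, because setting $\hbar=1$ is injective on each part of $\cN\otimes\cN$ of fixed component degree.

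Now let $\lambda=\emptyset$, and write $f$ as in \eqref{eq:brackets}. The elements $|x_i|$, $|y_i|$, $\phi(x_i)$ and $\phi(y_i)$ belong to $\fk$ and are $[1]$-isotypic. Since $g\ge n+1$, they have primitive lifts by the first case. If $F_1,F_2$ are primitive lifts of $f_1,f_2$, then $\pm h^{-1}(F_1F_2-F_2F_1)$ is a primitive lift of $[f_1,f_2]$. Hence $f$ has a primitive lift.

Finally, if $g\ge d$, the hypothesis holds for every isotypic component of $\fg_d$.
\end{proof}

Let $\widehat\cN$ be the completion of $\cN$ with respect to the finite-type degree.

\begin{cor}\label{cor:automorphism}
Let $g\ge1$, $d\ge3$ and $f\in\fk_d$. Embed $\Sigma_{g,1}$ in $\Sigma_{g',1}$ with $g'\ge\max\{g,d\}$. Then, for the surface $\Sigma_{g',1}$, there is a Hopf algebra automorphism of $\widehat\cN$ whose reduction modulo $(h,\hbar)$ is induced by $\exp(\ad f)$.
\end{cor}

\begin{proof}
The embedding preserves the intersection form, and hence the cobracket. By Theorem~\ref{thm:primitive}, $f$ has a primitive lift $F$ in genus $g'$. The operator $X\mapsto\pm h^{-1}(FX-XF)$ is a derivation, and it is a coderivation because $F$ is primitive. With the sign chosen as in Theorem~\ref{thm:Schedler}(3), it reduces to $\ad f$. It raises the finite-type degree by $d-2\ge1$, so its exponential converges and has the required properties.
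\end{proof}

\end{document}
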